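# Subexponential Parameterized Algorithms for Packing Odd Cycles and Disjoint Paths in Planar Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the square root phenomenon holds for packing odd cycles in planar graphs. We give the following deterministic algorithms.

- A $2^{O(\sqrt k\log^2 k)}n^{O(1)}$ time algorithm that finds $k$ vertex-disjoint, or $k$ edge-disjoint, odd cycles in a planar graph. The best earlier bound we know for the vertex-disjoint problem is $2^{O(k^{3/2})}n^{O(1)}$.
- An algorithm with the same running time for Vertex-Disjoint Paths and Edge-Disjoint Paths with $k$ pairs in fully planar instances, where the supply and demand edges together form a planar graph.
- A $2^{O(\sqrt q\log^2 k)}n^{O(1)}$ time algorithm for Integer Multiflow in fully planar instances with $q$ demand edges and total demand $k$.

All three follow from one algorithm for packing $T$-cuts in planar hypergraphs. Its main ingredient is a decomposition of the vertex-face incidence graph along paths. A path may cross all $k$ cycles of the solution, yet $O(\log^2 k)$ bits per path describe the crossings, including how the parity of every cycle is shared among the resulting pieces.

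## 1 Introduction

Many NP-hard problems with solution size $k$ can be solved on planar graphs in time $2^{\sqrt k\,\mathrm{polylog}\,k}n^{O(1)}$. This is known as the *square root phenomenon*. Bidimensionality [2, 3] establishes it both for hitting all cycles with $k$ vertices and for packing $k$ disjoint cycles: a large grid minor settles the instance, and otherwise the treewidth is $O(\sqrt k)$.

This argument fails for odd cycles, because a large grid may be bipartite. For *hitting* odd cycles, Lokshtanov, Saurabh and Wahlström [14] nevertheless obtained a subexponential algorithm, and such algorithms are now known for many other cycle hitting problems [15]. The *packing* side has not followed.

> **Can $k$ disjoint odd cycles in a planar graph be found in time subexponential in $k$?**

We answer this question affirmatively, for both notions of disjointness.

### 1.1 Previous work on packing odd cycles and paths in planar graphs

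Odd Cycle Packing is NP-hard on planar graphs (see [7, 9]). Kawarabayashi and Reed [9] proved it fixed-parameter tractable on all graphs, using graph minor theory. For planar graphs, Golovach, Kamiński, Paulusma and Thilikos [6] find $k$ mutually induced odd cycles in time $2^{O(k^{3/2})}n^{O(1)}$. Subdividing every edge twice reduces vertex-disjoint packing to their problem, and we know of no better published dependence on $k$.

More is known about approximation. In planar graphs the packing and hitting numbers of odd cycles are within a constant factor of each other, for edges [11] and for vertices [4, 10, 18]. Schlomberg, Thiele and Vygen [19] gave a $(3+\varepsilon)$-approximation.

Routing in fully planar instances is a special case of odd cycle packing. Seymour [21] related it to packing $T$-cuts and solved the Eulerian case. Middendorf and Pfeiffer [17] proved the general case NP-hard, and Sebő [20] gave a polynomial algorithm for any fixed number of demand edges. Constant-factor approximations for routing the maximum number of demands appear in [5, 8, 19]. If only the supply graph is planar, $k$ vertex-disjoint paths can be found in time $2^{O(k^2)}n^{O(1)}$ [1, 13].

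### 1.2 Our results

> **We give the first subexponential parameterized algorithms known to us for planar odd cycle packing and for fully planar disjoint paths.**

The precise statements are Theorems 13–15.

- In **Odd Cycle Packing** we are given a planar graph and an integer $k$, and seek $k$ pairwise vertex-disjoint (or edge-disjoint) odd cycles. We solve it in time $2^{O(\sqrt k\log^2k)}n^{O(1)}$, with no restriction on degrees.
- In fully planar **Disjoint Paths** we are given graphs $G$ and $H$ with $G+H$ planar and $|E(H)|=k$. We seek vertex-disjoint (or edge-disjoint) paths in $G$ joining the ends of each edge of $H$. The running time is the same.
- In fully planar **Integer Multiflow** the edges of $G$ have capacities and the $q$ edges of $H$ have demands summing to $k$. We solve it in time $2^{O(\sqrt q\log^2k)}n^{O(1)}$.

### 1.3 Methods: separators that carry few parities

Disjoint cycles in the plane are nested like the nodes of a rooted tree, so a solution labels every face by a tree node. In a minimal solution, the depth of the label decreases with the distance from a few odd faces, as in a weighted Voronoi diagram. Following Marx and Pilipczuk [16], one can try to separate this diagram by $O(\sqrt k)$ shortest paths, guess the paths with their labels, and recurse.

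The obstacle is parity. One path can cross $k$ nested cycles, and for each of them we must know which side of the separator contributes an odd number of odd faces. This is $k$ bits.

An exchange argument removes most of these bits. Suppose the contribution of one side differs between two consecutive cycles. The separator then splits the band between them into two odd pieces, whose boundaries can replace the two cycles. This gives a smaller solution.

For vertex-disjoint cycles the two pieces may touch, so they must first be trimmed. Trimming is safe unless the path passes close to an odd face or to another cycle inside the band. We therefore bend the paths towards such obstacles, using a heavy-light decomposition [22] of the nesting tree. Each path then bends $O(\log k)$ times and has $O(\log k)$ unsafe places.

Finally, the paths we need lie in a family of size $k^{O(\log k)}$ that is computable in advance. Here we adapt the observation of [16] that a branching point of a Voronoi diagram is determined by a few sites.

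**Organization.** Section 2 contains preliminaries. Section 3 presents the algorithm, assuming our main structural lemma (Lemma 7), which Section 4 proves. Section 5 derives the applications, and Section 6 concludes.

## 2 Preliminaries

**Basic notation.** $N(X)$ and $N[X]$ are the open and closed neighborhoods of $X$. In a rooted tree, every node is its own ancestor and descendant, and $h(z)$ is the depth of $z$. A node is *even* if its depth is even. Logarithms are binary.

The only outside result we use, apart from basic facts on planarity, is the theorem of Lipton and Tarjan [12]. It gives a set of at most $2\sqrt{2m}$ vertices in an $m$-vertex planar graph whose removal leaves components with at most $2m/3$ vertices. Deleting the edges at these vertices yields the following.

**Lemma 1.** A planar multigraph with $m\ge2$ vertices and maximum degree at most 3 has at most $9\sqrt m$ edges whose removal leaves components with at most $2m/3$ vertices.

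**Packing odd sets.** Let $R$ be a connected planar bipartite graph with $n$ vertices. Its sides are $A$ (*regions*) and $B$ (*links*), and $d(\cdot,\cdot)$ denotes distance in $R$. Let $T\subseteq A$ be a set of *terminals* with $|T|$ even.

A set $U\subseteq A$ is *odd* if $|U\cap T|$ is odd. It *cuts* a link $b$ if $b$ has neighbors in both $U$ and $A\setminus U$. A *packing* is a family of odd sets in which no link is cut twice. Every odd set cuts some link, so the members of a packing are automatically distinct.

We seek a packing of size $k$. To avoid trivial cases, assume $k\ge2$, $n\ge4$ and $T\ne\emptyset$. Put $t=\min(k,|T|)$.

**Lemma 2.** In polynomial time one can find either a packing of size $k$, or a set $S\subseteq B$ with $T\subseteq N(S)$ and $|S|\le13t$.

*Proof.* Start with $S=\emptyset$ and repeat the following while $T'=T\setminus N(S)$ is nonempty. Keep one link for each distinct nonempty set $N(b)\cap T'$, and consider the planar bipartite graph on $T'$ and the kept links.

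Links of degree one contribute at most $|T'|$ edges. Links of degree two form a simple planar graph on $T'$, so they contribute at most $6|T'|$ edges. The number $E$ of remaining edges satisfies $E\le2(|T'|+E/3)$, so $E\le6|T'|$. Hence some $f\in T'$ has at most 13 kept neighbors. Select $f$ and add these links to $S$.

Now every terminal sharing a link with $f$ lies in $N(S)$. Thus the selected terminals have disjoint neighborhoods, and their singletons form a packing. If fewer than $k$ are selected, then $|S|\le13t$. ∎

**Labelings.** A *labeling* of $X\subseteq V(R)$ in a rooted tree maps links to even nodes, regions to the other nodes, and adjacent vertices to adjacent nodes. We write $h(v)$ for the depth of the label of $v$.

In a labeling of all of $R$, the labels of $u$ and $v$ are at distance at most $d(u,v)$. For an even node $e$, let $U_e$ be the set of regions labeled by descendants of $e$.

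**Observation 3.** $U_e$ cuts only links labeled $e$. Hence the odd sets $U_e$, one for each such node $e$, form a packing.

Indeed, if a link has an even label other than $e$, then the parent and children of that label are either all descendants of $e$ or all non-descendants.

**Forests and tiles.** Fix a plane triangulation $R^+\supseteq R$ on the same vertex set. Let $F$ be a spanning forest of $R$ with one root in each tree. The *root path* of $v$ is the path of $F$ from $v$ to its root.

Let $D_F$ be the dual of $R^+$ without the duals of the edges of $F$. It is connected, has maximum degree at most 3, and each of its faces contains exactly one tree of $F$. Its *core* is obtained by repeatedly deleting nodes of degree at most one. An edge of $R^+$ is *essential* if its dual lies in the core. A *branch triangle* is a face of $R^+$ with three essential edges.

The *tiles* are the individual branch triangles and the components of $D_F$ minus the branch triangles. Contracting each tile of $D_F$ gives the *tile graph* $\Gamma$. For a set $\Omega$ of tiles, let $\partial\Omega$ consist of the ends of those edges of $R^+$ that are dual to edges of $\Gamma$ leaving $\Omega$.

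**Lemma 4.** Suppose that $F$ has $m$ trees.

1. An edge $uv\notin F$ is essential if and only if either $u,v$ lie in different trees, or each side of the cycle in $F+uv$ contains the root of another tree.
2. There are at most $2m$ branch triangles and at most $5m$ tiles. The graph $\Gamma$ is planar with maximum degree at most 3, and each of its edges is dual to an edge of a branch triangle. The corners of the triangles in one tile lie in at most three trees.
3. If $X$ contains the root paths of all vertices of $\partial\Omega$, then for each component $K$ of $R-X$, either all or none of the triangles incident with $K$ belong to tiles of $\Omega$.

*Proof.* (1) The dual of $uv$ lies on a cycle of $D_F$ exactly when $u,v$ lie in different trees. Otherwise it is a bridge, and the cycle in $F+uv$ separates the two parts it joins. A bridge is in the core exactly when both parts contain a cycle. A part contains a cycle exactly when its side contains an edge between different trees, that is, when its side contains another tree.

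(2) If $m\le2$, there is no branch triangle and there is only one tile. Otherwise Euler's formula shows that the core is a subdivided cubic multigraph with $2(m-2)$ nodes of degree three, joined by $3(m-2)$ paths. Each non-branch tile is the interior of one such path with trees hanging from it, and is attached by two edges. Finally, a subtree of a plane graph that is attached by $j\ge1$ edges is incident with at most $j$ faces.

(3) Let $J$ consist of the edges of $R^+$ with exactly one incident triangle in $\Omega$. All degrees in $J$ are even, and each edge of $J\setminus F$ has both ends in $\partial\Omega$. So every leaf of the forest $J\cap F$ lies in $\partial\Omega$. It follows that every vertex incident with $J$ lies on a root path of a vertex of $\partial\Omega$, and hence in $X$. Thus the triangles around a vertex outside $X$ are all in $\Omega$ or all outside $\Omega$. Adjacent vertices share a triangle, which gives the claim. ∎

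## 3 The generic framework

This section proves the following theorem.

**Theorem 5.** Given $R$, $T$ and $k$, one can find a packing of size $k$, or report that none exists, in deterministic time $2^{O(\sqrt t\log^2k)}n^{O(1)}$, where $t=\min(k,|T|)$.

By Lemma 2, we may assume that we have $S\subseteq B$ with $T\subseteq N(S)$ and $|S|\le13t$.

### 3.1 The canonical labeling

For the analysis, suppose that a packing of size $k$ exists. Fix one, $\mathcal U$, that minimizes $\sum|U|$ and, subject to this, maximizes $\sum|U|^2$.

The family $\mathcal U$ is laminar, by the usual uncrossing. Suppose $U,U'\in\mathcal U$ intersect and neither contains the other. Then either $U\cap U'$ and $U\cup U'$ are both odd, or $U\setminus U'$ and $U'\setminus U$ are both odd. Each link is cut by at most one of $U,U'$, so either new pair cuts it at most as often as the old pair. Substituting the odd pair contradicts the choice of $\mathcal U$.

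Build a rooted tree $\mathcal T$ with $2k+2$ nodes. For each $U\in\mathcal U\cup\{A\}$ it has a node $e_U$ with a single child $x_U$. The root is $e_A$. For $U\neq A$, the parent of $e_U$ is $x_{U'}$, where $U'$ is the smallest member properly containing $U$.

Label each region by $x_U$ for the smallest member $U$ containing it. A link is cut at most once, so its neighbors have at most two labels, and if there are two, one is the grandparent of the other. Label the link by the parent of the deepest one. This defines the *canonical labeling* $\varphi$, and $U_{e_U}=U$ for every $U$.

A path is *ascending* if $h$ increases along each of its edges. A *peak* is a vertex with $h\ge2$ that has no neighbor with larger $h$.

Given labels on a set $Y$, we define a rule for *filling* a vertex $v$ from $Y$. Let
$$z=\max_{y\in Y}\,\bigl(h(y)-d(y,v)\bigr).$$
If $z\ge2$, choose a maximizing $y$ and give $v$ the depth-$z$ ancestor of the label of $y$. Otherwise give $v$ the label $e_A$ if it is a link, and $x_A$ if it is a region.

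**Lemma 6.** The canonical labeling has the following properties.

1. Every peak is a terminal, and no two peaks have the same label.
2. If $h(v)\le1$, or an ascending path (possibly of length zero) leads from $v$ to $Y$, then filling $v$ from $\varphi|_Y$ gives $\varphi(v)$.

*Proof.* (1) Every link has a deeper neighbor, so a peak is a region. If its label is $x_U$, all its neighbors are labeled $e_U$. Let $Z$ be a nonempty set of peaks labeled $x_U$ with $|Z\cap T|$ even. Then $U\setminus Z$ is odd and cuts only links labeled $e_U$. By Observation 3 it can replace $U$, contradicting minimality. Apply this to one non-terminal, or to two terminals.

(2) Always $z\le h(v)$, which settles the case $h(v)\le1$. Otherwise the ascending path gives $z=h(v)$. For a maximizing $y$, the nodes $\varphi(y)$ and $\varphi(v)$ are at distance at most $d(y,v)=h(y)-h(v)$. So $\varphi(v)$ is an ancestor of $\varphi(y)$. ∎

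For $X\subseteq V(R)$, let $\mathcal T_X$ be the subtree of $\mathcal T$ formed by $e_A$, $x_A$ and all ancestors of labels of $X$. For a component $K$ of $R-X$, define
$$\sigma_K(e)=|K\cap T\cap U_e|\bmod2\qquad\text{for even nodes $e$ of }\mathcal T_X.$$
A *step* of a tree is a pair $(e,e')$ of even nodes in which $e$ is the grandparent of $e'$. A function *switches* at this step if its values at $e$ and $e'$ differ.

We can now state the main structural lemma.

**Lemma 7.** In time $k^{O(\log k)}n^{O(1)}$ one can compute, from $R$, $S$ and $k$, a family $\mathcal P$ of $k^{O(\log k)}$ paths with the following property. If a packing of size $k$ exists, then $R$ has a spanning forest $F$ with root set $S$ such that:

- **(a)** The root path of every corner of every branch triangle belongs to $\mathcal P$.
- **(b)** Every root path $P$ has a set $Y_P$ of $O(\log k)$ vertices, all among its last $O(k)$ vertices, such that filling $P$ from $\varphi|_{Y_P}$ gives $\varphi|_P$.
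- **(c)** If $X$ is a union of $p$ root paths, there is a set of $O(p\log k+1)$ steps of $\mathcal T_X$ outside which no $\sigma_K$ switches. The same set works for all components $K$ of $R-X$.

### 3.2 The algorithm

A *state* $(X,\tau,\psi)$ consists of a labeling $\psi$ of $X$ in a rooted tree $\tau$ with at most $2k+2$ nodes. The root of $\tau$ is called $e_A$, and a distinguished child of it is called $x_A$.

Let $K$ be a component of $R-X$. A *completion* of $K$ extends $\psi$ to a labeling of $X\cup K$ in a tree that contains $\tau$ and has the same root. The *parity* of an even node is the number of terminals of $K$ labeled by its descendants, modulo 2. The *signature* of the completion lists the parities of the even nodes of $\tau$. Its *profit* is the number of even nodes outside $\tau$ with parity 1.

Completions can be merged. Let $(X',\tau',\psi')$ extend $(X,\tau,\psi)$, and take completions of the components $K_1,K_2,\dots$ of $K-X'$ with respect to the larger state. Gluing their trees along $\tau'$, with the new parts kept disjoint, gives a completion of $K$.

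Its parity function $\sigma'$ on $\tau'$ is the sum of the signatures of the $K_j$ and the contribution of the terminals in $K\cap X'$. Its signature is $\sigma'|_\tau$, and its profit is
$$\sum_j\mathrm{profit}(K_j)+\bigl|\{e\in\tau'\setminus\tau:\ e\text{ even},\ \sigma'(e)=1\}\bigr|.\tag{1}$$

Set
$$M=5|S|,\qquad I=\lceil\log_{3/2}M\rceil,\qquad p_i=\Bigl\lceil18\sqrt{M(2/3)^i}\,\Bigr\rceil .$$
Then $\sum_{i<I}p_i=O(\sqrt t)$. Let $D=O(\sqrt t\log k)$ be the bound of Lemma 7(c) for that many paths.

A *table* stores, for each signature with at most $D$ switches, the most profitable completion found so far. Other signatures are discarded. To *guess a label*, we choose a node of the current tree, append a path of between $0$ and $2k$ new nodes below it, and take the last node. Every guess below is made in all possible ways. We discard guesses that contradict earlier labels, do not give a labeling, or make the tree larger than $2k+2$ nodes.

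The procedure $\mathsf{Solve}(i,X,\tau,\psi,K)$ returns a table for $K$.

- **If $i<I$:** guess at most $p_i$ paths of $\mathcal P$. For each such path $P$, guess a set $Y_P$ within the bounds of Lemma 7(b), guess its labels, and fill $P$ from $Y_P$. Adding these paths gives a state $(X',\tau',\psi')$. Call $\mathsf{Solve}(i+1,X',\tau',\psi',K_j)$ for each component $K_j$ of $K-X'$. Combine the returned tables one at a time, keeping the best total profit for each partial sum of signatures with at most $D$ switches. Record the merged completions of $K$.
- **If $i=I$:** guess at most three vertices of $K$ and their labels. Fill the rest of $K$ from $X$ together with these vertices, and record the completion.

The initial call has $i=0$, $X=\emptyset$, $\tau=\{e_A,x_A\}$ and $K=V(R)$. We accept if it returns a completion of profit at least $k$. By Observation 3, such a completion yields a packing of size $k$.

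**Correctness.** Suppose a packing of size $k$ exists, and take the forest $F$ of Lemma 7. Call an invocation at level $i$ *faithful* if the following hold.

- Up to renaming nodes, its state is $(X,\mathcal T_X,\varphi|_X)$, where $X$ is a union of at most $\sum_{j<i}p_j$ root paths.
- There is a set $\Omega$ of at most $\max(1,M(2/3)^i)$ tiles such that $X$ contains the root paths of $\partial\Omega$, and all triangles incident with $K$ belong to $\Omega$.

Let $\pi(K,X)$ count the even nodes $e$ of $\mathcal T$ outside $\mathcal T_X$ for which $|K\cap T\cap U_e|$ is odd. We claim that a faithful call returns a completion with signature $\sigma_K$ and profit at least $\pi(K,X)$. The initial call is faithful, with $\Omega$ the set of all tiles, and $\pi(V(R),\emptyset)=k$. So the claim suffices. Note that $\sigma_K$ has at most $D$ switches by Lemma 7(c).

We use downward induction on $i$. If $i=I$, then $\Omega$ is a single tile. Every vertex of $N[K]$ is a corner of a triangle in that tile, so $|S\cap N[K]|\le3$ by Lemma 4(2).

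Each peak in $K$ is a terminal, so it has a neighbor $s\in S\cap N[K]$. Its label is the only child of $\varphi(s)$. By Lemma 6(1), $K$ therefore has at most three peaks. From every $v\in K$ with $h(v)\ge2$, an ascending path leads to one of these peaks or to $X$. When the algorithm guesses the peaks and their labels, Lemma 6(2) shows that it recovers $\varphi|_K$. This completion has signature $\sigma_K$ and profit $\pi(K,X)$.

Now let $i<I$. If $|\Omega|\ge2$, apply Lemma 1 to $\Gamma[\Omega]$, and obtain $X'$ by adding to $X$ the root paths of the ends of the edges dual to the removed ones. If $|\Omega|=1$, let $X'=X$. At most $p_i$ paths are added, and they lie in $\mathcal P$ by Lemmas 4(2) and 7(a). By Lemma 7(b), some guess produces $(X',\mathcal T_{X'},\varphi|_{X'})$.

By Lemma 4(3), the triangles incident with each $K_j$ belong to a single component of what remains of $\Gamma[\Omega]$. So all recursive calls for this guess are faithful. By Lemma 7(c), every partial sum of the $\sigma_{K_j}$ has at most $D$ switches, so none is discarded. The merged completion has signature $\sigma_K$.

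Finally, consider a node $e$ counted by $\pi(K,X)$. If $e\in\mathcal T_{X'}$, the last term of (1) counts it. Otherwise $U_e$ avoids $X'$, so some $\pi(K_j,X')$ counts it. This proves the claim.

**Running time.** One labeled path can be guessed in $k^{O(\log k)}$ ways. Hence there are $k^{O(\sqrt t\log k)}$ sequences of guesses over the levels below $I$. For a fixed sequence, the calls at one level have disjoint sets $K$, so there are at most $n$ of them. A call at level $I$ makes $n^3k^{O(1)}$ guesses.

A signature is determined by its value at the root and its switches, so a table has $k^{O(D)}$ entries. The total time is $2^{O(\sqrt t\log^2k)}n^{O(1)}$. This proves Theorem 5, assuming Lemma 7. ∎

## 4 Proof of Lemma 7

Section 4.1 gives a local condition that rules out a switch. Section 4.2 constructs $F$ and proves (b). Section 4.3 proves (c), and Section 4.4 constructs $\mathcal P$ and proves (a).

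### 4.1 An exchange argument

**Lemma 8.** Let $X\subseteq V(R)$, and let $(e,e')$ be a step of $\mathcal T_X$ with middle node $x$. Assume that $e\ne e_A$ and that $e'$ is the only child of $x$ in $\mathcal T_X$. Assume also that every region of $N[X]$ labeled $x$ is a non-terminal whose neighbors are all labeled $e$ or $e'$. Then no $\sigma_K$ switches at $(e,e')$.

*Proof.* Call a node *lateral* if it descends from a child of $x$ other than $e'$. The set $U_e\setminus U_{e'}$ consists of the regions whose label is $x$ or lateral.

No vertex of $X$ has a lateral label. A region with a lateral label has only neighbors with lateral labels, so it is not in $N[X]$. Together with the hypothesis, this shows that no region of $N[X]$ is adjacent to a link with a lateral label.

Let $Z=(U_e\setminus U_{e'})\setminus N[X]$. This set contains all terminals of $U_e\setminus U_{e'}$. Their number is even, because $U_e$ and $U_{e'}$ are odd. For each component $K$ of $R-X$, put $Z_K=Z\cap K$. Then $\sigma_K$ switches at $(e,e')$ exactly when $Z_K$ is odd.

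Consider a link $b$ adjacent to $Z_K$. It is not in $X$, so it lies in $K$. Its label is $e$, $e'$ or lateral. If it is lateral, then all neighbors of $b$ lie in $U_e\setminus U_{e'}$ and outside $N[X]$, and therefore in $Z_K$. Hence $Z_K$ cuts only links of $K$ that are labeled $e$ or $e'$.

If some $Z_K$ is odd, then so is $Z_{K'}$ for another component $K'$. By Observation 3, replacing $U_e,U_{e'}$ with $Z_K,Z_{K'}$ gives a packing of size $k$. Its total size is smaller, since $|Z_K|+|Z_{K'}|<|U_e|$. This contradicts the choice of $\mathcal U$. ∎

### 4.2 Constructing the forest

Put $L=\lceil\log(2k+2)\rceil$ and $W=2k+7L+7$. A *beacon* is a triple $(s,r,w)$ with *center* $s\in S$, *radius* $r\in\{0,\dots,W\}\cup\{\infty\}$, and $w\in\{0,\dots,W\}$. It is *active* at $v$ if $d(s,v)\le r$, and its *score* there is $w-d(s,v)$.

Fix a total order of all beacons in which $r-w$ is non-increasing. For each $s\in S$ and $v\ne s$, fix a neighbor $\mathrm{next}_s(v)$ of $v$ that is closer to $s$.

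Let $\mathcal O$ be a family of beacons, at least one of which has infinite radius. Let $g(v)$ be the maximum score of a member of $\mathcal O$ active at $v$. The *target* of $v$ is the first active member attaining this score.

Define $F(\mathcal O)$ as follows. Its roots are the centers of members of $\mathcal O$. Any other vertex $v$ has parent $\mathrm{next}_s(v)$, where $s$ is the center of its target. The next lemma shows, in particular, that this is a forest.

**Lemma 9.** If $u$ is the parent of $v$, then $g(u)\ge g(v)+1$. If their targets differ, then $g(u)\ge g(v)+2$ and the target of $u$ has finite radius.

*Proof.* The target $o=(s,r,w)$ of $v$ is active at $u$, with score $g(v)+1\ge w-r+1$. Suppose that $u$ has a different target $o'=(s',r',w')$.

If $o'$ were active at $v$, its score there would be at least $g(u)-1\ge g(v)$. The two beacons would then tie at both $u$ and $v$, and the same one would win both times. So $o'$ is inactive at $v$. Hence $d(s',u)=r'<\infty$ and $g(u)=w'-r'$.

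If $g(u)=g(v)+1$, then $o$ ties with $o'$ at $u$, and $r-w>r'-w'$. So $o$ would win at $u$, a contradiction. ∎

For every non-leaf node of $\mathcal T$, call one child with a largest subtree *heavy* and its other children *light*. All light nodes are even. Let $\lambda(z)$ be the number of light ancestors of $z$, so that $\lambda(z)\le L$.

Let $\mathcal O^*$ contain the following beacons for each $s\in S$:

- **Type I:** $\bigl(s,\ \infty,\ h(s)\bigr)$.
- **Type II:** $\bigl(s,\ h(s)-h(e)+4,\ h(s)+7\lambda(e)\bigr)$, for every light ancestor $e$ of $\varphi(s)$.
- **Type III:** $\bigl(s,\ 2,\ h(s)+7\lambda(\varphi(s))+7\bigr)$.

We take $F=F(\mathcal O^*)$, whose root set is $S$. Until Section 4.4, scores and targets refer to $\mathcal O^*$. Beacons of types II and III have $w>r$, so their scores are positive wherever they are active.

**Lemma 10.** Always $g(v)\le h(v)+7L+7$. If $h(v)\ge2$, there is $s\in S$ with
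$$d(s,v)\le h(s)-h(v)+2,$$
and hence $g(v)\ge h(v)-2$. If $v$ is also a link, then $s$ can be chosen so that $\varphi(s)$ descends from $\varphi(v)$.

*Proof.* The upper bound follows from $h(s)-d(s,v)\le h(v)$. For the rest, follow an ascending path from $v$ to a peak $f$. By Lemma 6(1), $f$ is a terminal, so it has a neighbor $s\in S$. The label $\varphi(s)$ is the parent of $\varphi(f)$. Thus
$$d(s,v)\le h(f)-h(v)+1=h(s)-h(v)+2.$$
The type I beacon of $s$ gives the bound on $g(v)$. If $v$ is a link, then $f\neq v$, so $\varphi(s)$ descends from $\varphi(v)$. ∎

**Lemma 11.** Let $P$ be a root path of $F$.

1. $P$ splits into at most $7L+11$ *runs*, that is, subpaths with a constant target.
2. Lemma 7(b) holds for $P$.
3. The tree $\mathcal T_P$ has $O(L)$ leaves and $O(L)$ light nodes.

*Proof.* Write $P=(v_0,\dots,v_\ell)$ with $v_\ell\in S$. Since $g(v_\ell)\ge0$, there is a first index $j$ with $g(v_j)\ge0$. As $g$ strictly increases along $P$ and never exceeds $W$, we have $\ell-j\le W$.

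For $i<j$, Lemma 10 gives $h(v_i)\le1$. The vertices $v_0,\dots,v_{j-1}$ have a common target, because by Lemma 9 a change of target leads to a vertex with positive score.

Call an index $i$ with $j\le i<\ell$ *irregular* if the target changes between $v_i$ and $v_{i+1}$, or if $h(v_{i+1})<h(v_i)$. By Lemma 9, the integer $g-h$ never decreases along $P$, and it increases at each irregular index. From $v_j$ onwards it lies in $[-2,7L+7]$, by Lemma 10. So there are at most $7L+9$ irregular indices, which proves (1).

Let $Y_P$ consist of $v_\ell$ and the vertices $v_i$ with $i$ irregular. If $h(v_i)\ge2$, then $i\ge j$. Following $P$ from $v_i$ for as long as $h$ increases, we stop in $Y_P$. Lemma 6(2) now gives (2).

For (3), traverse $P$ backwards. Each new label is the parent of the previous one, or is one of $e_A,x_A$, or is a child of the previous one at an irregular index. Thus $\mathcal T_P$ consists of $e_A$, $x_A$, the ancestors of $\varphi(v_\ell)$, and at most $7L+9$ further nodes. ∎

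### 4.3 Bounding the number of switches

Call a link *marked* if it lies in $S$ or has a light label. Call a vertex *exposed* if it is within distance two of a marked link.

**Lemma 12.** Every root path of $F$ has $O(L)$ exposed vertices.

*Proof.* We show that the target $(s,r,w)$ of an exposed vertex $v$ satisfies $r-d(s,v)\le6$. This quantity is nonnegative, and when finite it increases by one along each edge of a run. So each run has at most seven exposed vertices, and Lemma 11(1) completes the proof.

Suppose instead that $r-d(s,v)\ge7$, and let $b$ be a marked link with $d(b,v)\le2$. The target has type I or II. Put $\mu=0$ for type I. For type II, put $\mu=\lambda(e)$, where $e$ is the light node defining the beacon. In both cases,
$$g(v)\le h(v)+7\mu.\tag{2}$$
For type II we have $d(s,b)\le r-5<h(s)-h(e)$, so $\varphi(b)$ is a proper descendant of $e$. Hence, for both types, $\lambda(\varphi(b))\ge\mu$, and the inequality is strict if $\varphi(b)$ is light.

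If $b\in S$, its type III beacon is active at $v$. Its score is at least
$$h(b)+7\mu+7-2\ \ge\ h(v)+7\mu+3,$$
which contradicts (2).

Otherwise $\varphi(b)$ is light. By Lemma 10 there is $s'\in S$ such that $\varphi(s')$ descends from $\varphi(b)$ and $d(s',v)\le h(s')-h(b)+4$. The type II beacon of $s'$ for the node $\varphi(b)$ is therefore active at $v$. Its score is at least
$$h(b)-4+7(\mu+1)\ \ge\ h(v)+7\mu+1,$$
which again contradicts (2). ∎

*Proof of Lemma 7(c).* Let $X$ be a union of $p$ root paths. Call a step $(e,e')$ of $\mathcal T_X$ with middle node $x$ *exceptional* if one of the following holds:

1. $x$ has at least two children in $\mathcal T_X$;
2. $e=e_A$, or $e'$ is light;
3. some exposed vertex of $X$ is labeled $e$, $x$ or $e'$.

The steps of the first kind number at most twice the leaves of $\mathcal T_X$. So by Lemma 11(3), there are $O(pL+1)$ steps of the first two kinds. Each node belongs to at most two of the remaining steps. By Lemma 12, the third kind adds $O(pL)$ more.

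Now let $(e,e')$ be non-exceptional, and let $a\in N[X]$ be a region labeled $x$. Choose $v\in X$ equal or adjacent to $a$. The label of $v$ is $e$, $x$ or $e'$, so $v$ is not exposed. Thus $a$ has no marked neighbor.

Since $T\subseteq N(S)$, the region $a$ is not a terminal. Since $e'$ is heavy, every other child of $x$ is light, so all neighbors of $a$ are labeled $e$ or $e'$. Lemma 8 applies, and no $\sigma_K$ switches at $(e,e')$. ∎

### 4.4 Computing the candidate paths

Enumerate every family $\mathcal O$ of at most $21L+42$ beacons that includes one of infinite radius. Compute $F(\mathcal O)$, and add to $\mathcal P$ the root paths of the corners of its branch triangles.

There are $k^{O(1)}$ beacons, because $|S|\le13k$. By Lemma 4(2), each family contributes $O(L)$ paths. Hence $|\mathcal P|=k^{O(\log k)}$, and the time is $k^{O(\log k)}n^{O(1)}$. The construction does not use $\varphi$.

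*Proof of Lemma 7(a).* Let $\Delta$ be a branch triangle of $F$. Form $\mathcal O\subseteq\mathcal O^*$ from the following beacons.

- For each corner of $\Delta$, take all targets along its root path, and the type I beacon of its root.
- For each edge of $\Delta$ whose ends lie in the same tree, take the type I beacons of the two roots provided by Lemma 4(1).

By Lemma 11(1), $|\mathcal O|\le3(7L+12)+6$, so this family is enumerated.

Every vertex on the three root paths keeps its target when $\mathcal O^*$ is replaced by the subfamily $\mathcal O$. On each of these paths only the last vertex lies in $S$, and it is a root of $F(\mathcal O)$. So the corners of $\Delta$ have the same root paths in $F(\mathcal O)$ as in $F$. In particular, no edge of $\Delta$ belongs to $F(\mathcal O)$.

An edge of $\Delta$ that joined different trees still does so. An edge within one tree closes the same cycle as before, and each side of this cycle still contains the root of another tree. By Lemma 4(1), $\Delta$ is a branch triangle of $F(\mathcal O)$. Hence its three root paths belong to $\mathcal P$. ∎

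This completes the proof of Lemma 7.

## 5 Applications of the framework

### 5.1 Odd Cycle Packing

Let $G$ be a plane multigraph and $\Sigma\subseteq E(G)$. A cycle is *$\Sigma$-odd* if it has an odd number of edges in $\Sigma$. A face is $\Sigma$-odd if its boundary traverses edges of $\Sigma$ an odd number of times. Taking $\Sigma=E(G)$ gives ordinary odd cycles.

**Theorem 13.** Given a planar multigraph $G$ of size $n$, a set $\Sigma\subseteq E(G)$ and $k\ge2$, one can find $k$ vertex-disjoint $\Sigma$-odd cycles, or report that they do not exist, in deterministic time $2^{O(\sqrt k\log^2k)}n^{O(1)}$. The same holds for edge-disjoint cycles. If $G$ is given with an embedding in which each component has at most $t$ faces that are $\Sigma$-odd, then $\sqrt k$ can be replaced by $\sqrt t$.

*Proof.* The packing number is additive over components. By trying all values up to $k$ in each component, we may assume that $G$ is connected and has an edge.

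Let $A$ be the set of faces and $T$ the set of $\Sigma$-odd faces. Then $|T|$ is even. Take $B=V(G)$ for the vertex-disjoint problem and $B=E(G)$ for the edge-disjoint problem. The incidence graph $R$ between $A$ and $B$ is connected and planar.

For $U\subseteq A$, let $\delta(U)$ be the subgraph formed by the edges with exactly one side in $U$. All its degrees are even, and
$$|E(\delta(U))\cap\Sigma|\equiv|U\cap T|\pmod2.$$
Moreover, $U$ cuts a link exactly when that vertex or edge belongs to $\delta(U)$.

If $U$ is odd, then $\delta(U)$ decomposes into cycles, one of which is $\Sigma$-odd. So a packing of size $k$ gives $k$ disjoint $\Sigma$-odd cycles. Conversely, each $\Sigma$-odd cycle equals $\delta(U)$ for the odd set $U$ of faces inside it, and disjoint cycles give a packing. Apply Theorem 5. ∎

### 5.2 Disjoint Paths and Integer Multiflow

**Theorem 14.** Vertex-Disjoint Paths and Edge-Disjoint Paths with $k\ge2$ pairs can be solved in deterministic time $2^{O(\sqrt k\log^2k)}n^{O(1)}$ when $G+H$ is planar.

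*Proof.* Apply Theorem 13 to $G+H$ with $\Sigma=E(H)$. Since $|\Sigma|=k$, each of $k$ disjoint $\Sigma$-odd cycles contains exactly one demand edge. Deleting these edges gives the required paths. Conversely, adding the demand edges to the paths gives $k$ disjoint $\Sigma$-odd cycles. ∎

**Theorem 15.** Integer Multiflow with $q$ demand edges and total demand $k\ge2$ can be solved in deterministic time $2^{O(\sqrt q\log^2k)}n^{O(1)}$ when $G+H$ is planar.

*Proof.* Replace a supply edge of capacity $c$ by $\min(c,k)$ parallel copies, and a demand edge by as many parallel copies as its demand. Draw the copies of each edge consecutively, and let $\Sigma$ consist of the copies of demand edges. A face between consecutive copies is not $\Sigma$-odd, so each component has at most $2q$ faces that are $\Sigma$-odd. As in Theorem 14, integer multiflows correspond to $k$ edge-disjoint $\Sigma$-odd cycles. The last part of Theorem 13 gives the bound. ∎

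## 6 Conclusion and future work

We have shown that odd cycles in planar graphs can be packed in subexponential parameterized time, and that the same holds for routing in fully planar instances. The algorithm rests on a choice of separating paths along which the parities of a minimal solution change only rarely.

Several questions remain. Can the factor $\log^2k$ in the exponent be removed? Does the result extend to graphs of bounded genus, where a cycle need not bound a set of faces, or to $H$-minor-free graphs? Finally, our exchange argument is specific to parity. It would be interesting to find a replacement for other uncrossable families, such as the cycles that meet a prescribed vertex set.
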